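\documentclass[10pt,oneside]{amsart}
\usepackage[a4paper,text={140mm,215mm},centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Every surplus handle costs a positive and a negative crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boden and Rushworth proved that a minimal crossing diagram of a virtual link has minimal genus. We prove a sharp quantitative form of their theorem: if the genus of a diagram exceeds the minimum by $k$, then at least $k$ positive and $k$ negative crossings can be made virtual without changing the link. This determines which pairs of crossing number and genus occur among the diagrams of any virtual link. The inequality extends to links in thickened non-orientable surfaces. For classical links we also prove a projection theorem that allows crossing changes. It follows that the unknotting, unlinking and splitting numbers of a classical link, and the Gordian distance between classical knots, are the same in the classical and virtual categories. This answers questions of Boden and Rushworth, and of Ishikawa and Yanagi.
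\end{abstract}

\maketitle

\section{Introduction}\label{Sec:intro}

The purpose of this note is to determine how many extra crossings a virtual link diagram must have when its genus is larger than necessary. That it must have at least one was shown by Manturov for knots \cite{Manturov}, and by Boden and Rushworth for links \cite[Theorem 1]{BR}. We show that it must have two for each surplus handle, one of either sign.

Virtual links were introduced by Kauffman by means of planar diagrams with classical and virtual crossings \cite{Kauffman}. They correspond to links in thickened surfaces, up to stable equivalence \cite{CKS,KK}. In particular, each diagram $D$ can be drawn without virtual crossings on a canonical closed oriented surface $\Sigma_D$, its \emph{Carter surface}. Write $g(D)$ for the genus of $\Sigma_D$ and $s(D)$ for its number of components. Write $c_+(D)$ and $c_-(D)$ for the numbers of positive and negative classical crossings, and $c(D)$ for their sum.

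For a virtual link $L$, let $c(L)$, $c_\pm(L)$ and $g(L)$ be the minima of these quantities over all diagrams of $L$, and let $s(L)$ be the maximum of $s(D)$. Thus $s(L)=1$ unless $L$ is split. The \emph{excess} of a diagram $D$ of $L$ is
\[
e(D)=\bigl(g(D)-g(L)\bigr)+\bigl(s(L)-s(D)\bigr).
\]
Both summands are non-negative.

\begin{theorem}\label{Thm:main}
Every diagram $D$ of a virtual link $L$ satisfies
\[
c(D)\geq c(L)+2e(D),\qquad c_+(D)\geq c_+(L)+e(D),\qquad c_-(D)\geq c_-(L)+e(D).
\]
\end{theorem}

The theorem of Boden and Rushworth is recovered by putting $c(D)=c(L)$ in the first inequality. We obtain their conclusion from a count of crossings of one sign only, and we sharpen their corollary on classical links.

\begin{corollary}\label{Cor:main}
A diagram of a virtual link with the fewest possible negative crossings has minimal genus, and so does one with the fewest possible positive crossings. A virtual diagram of genus $g$ of a classical link has at least $2g$ more classical crossings than a minimal classical diagram.
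\end{corollary}

Apart from one boundary case, Theorem~\ref{Thm:main} is the only constraint relating the two complexities.

\begin{theorem}\label{Thm:geography}
A virtual link $L$ has a diagram of genus $g$ with $c$ classical crossings if and only if
\[
g\geq g(L)\qquad\text{and}\qquad c\geq c(L)+2\bigl(g-g(L)\bigr),
\]
where the second inequality is required to be strict if $g>g(L)$ and $c(L)=2g(L)-s(L)$.
\end{theorem}

The boundary case does occur: there are knots with $c(L)=2g(L)-1$ in every positive genus \cite[Theorem 3.8]{Adams}.

Theorem~\ref{Thm:main} follows from Theorem~\ref{Thm:sub}, which counts the crossings lost in passing to a subdiagram of minimal genus. As in \cite{Manturov,BR}, the proof combines parity projection with Kuperberg's theorem \cite{Kuperberg}. The argument of \cite{BR} treats one destabilisation at a time, and does not control how far the genus falls under each projection. Our new step is to encode a whole sequence of $k$ destabilisations in one parity with values in $\Z_2^k$, and to observe that its values on the crossings must span $\Z_2^k$. The same proof applies to Bourgoin's twisted links (Proposition~\ref{Prop:twisted}).

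Boden and Rushworth ask whether the unknotting, unlinking and splitting numbers of a classical link can drop when virtual diagrams are allowed \cite[Section 3.2]{BR}. Earlier, Ishikawa and Yanagi had asked the same about the Gordian distance between classical knots \cite[Section 5.3]{IY}. We settle these questions by extending the classical case of the subdiagram theorem of \cite{BR} to sequences of moves that include crossing changes (Theorem~\ref{Thm:robust}).

\begin{theorem}\label{Thm:gordian}
The unknotting number of a classical knot, the unlinking and splitting numbers of a classical link, and the Gordian distance between two classical knots are all unchanged on passing to the virtual category.
\end{theorem}

Here the projection comes from the universal cover of a $3$-manifold, which is then embedded in $S^3$. The idea of using such an embedding is due to Boden and Nagel, who applied it to virtual concordance \cite{BN}. We do not settle the remaining part of the question in \cite{BR}, which concerns unknotting numbers in positive genus.

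The parity is constructed in Section~\ref{Sec:parity} and applied in Section~\ref{Sec:apps}. Section~\ref{Sec:changes}, which is independent of these, contains the proof of Theorem~\ref{Thm:gordian}.

\subsubsection*{Conventions}
Links are smooth and oriented, $I=[0,1]$, and homology has coefficients in $\Z_2$. Surfaces are oriented, except in Section~\ref{Sec:twisted}. A closed surface carrying a diagram may be disconnected, but each of its components must meet the diagram; its genus is the sum of the genera of its components. Following \cite{BR}, we write $\fL$ and $\fD$ for a link in a thickened surface and its diagram on that surface, and $L$ and $D$ for their virtual counterparts.

Virtual diagrams with the same Gauss diagram differ by detour moves \cite{GPV}, and we do not distinguish them. To \emph{virtualise} a classical crossing is to replace it by a virtual one. A \emph{subdiagram} of $D$ is the result of virtualising some set of its crossings. The \emph{band surface} of $D$ is formed by thickening $D$ to a union of bands, which meet at the classical crossings and are disjoint at the virtual ones. Capping its boundary with discs gives $\Sigma_D$. A diagram on a closed surface is \emph{cellular} if its complementary regions, or \emph{faces}, are discs; equivalently, if the surface is its Carter surface.

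\section{A vector-valued parity for links}\label{Sec:parity}

We set up the parity in Section~\ref{Sec:def}, and relate it to destabilisation in Section~\ref{Sec:destab}.

\subsection{Definition and invariance}\label{Sec:def}

\begin{definition}\label{Def:class}
Let $\fL\subset\Sigma\times I$ be a link with diagram $\fD$, and put
\[
V(\fL)=H_1(\Sigma\times I,\fL).
\]
Above each crossing $x$ of $\fD$, the two strands of $\fL$ are joined by a vertical segment $a_x$. The \emph{class} of $x$ is $[x]=[a_x]\in V(\fL)$.
\end{definition}

For a knot, $V(\fL)$ is $H_1(\Sigma)$ modulo the class of the knot, and $x\mapsto[x]$ is the homological parity of Ilyutko, Manturov and Nikonov \cite{IMN,Manturov}. For links, each of the parities constructed in \cite{BR} is obtained by applying a linear functional to $[x]$.

\begin{lemma}\label{Lem:span}
If $\fD$ is cellular, then the classes of its crossings span $V(\fL)$. If in addition each component of $\Sigma$ contains exactly one face, then these classes are distinct and form a basis.
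\end{lemma}

\begin{proof}
Let $\Gamma$ be the union of $\fL$ and the segments $a_x$, and let $|\fD|\subset\Sigma$ be the graph underlying $\fD$. The projection $\Sigma\times I\to\Sigma$ restricts to a map $\Gamma\to|\fD|$ that collapses the disjoint arcs $a_x$. Both maps are homotopy equivalences, so $H_*(\Sigma\times I,\Gamma)\cong H_*(\Sigma,|\fD|)$. As $\fD$ is cellular, this group vanishes in degree $1$ and has the faces as a basis in degree $2$. We therefore have an exact sequence
\[
H_2(\Sigma\times I,\fL)\longrightarrow H_2(\Sigma\times I,\Gamma)\longrightarrow H_1(\Gamma,\fL)\longrightarrow V(\fL)\longrightarrow 0 .
\]
The segments $a_x$ are a basis of $H_1(\Gamma,\fL)$, which proves the first claim. Under the additional hypothesis, each face is the image of the fundamental class of a component of $\Sigma$. The first arrow is then onto, so the third is an isomorphism.
\end{proof}

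\begin{definition}\label{Def:parity}
A \emph{parity} on $\fL$ is a linear map $\lambda\colon V(\fL)\to A$ to a vector space over $\Z_2$. A crossing $x$ of $\fD$ is \emph{even} if $\lambda[x]=0$, and \emph{odd} otherwise. The \emph{projection} $p_\lambda(\fD)$ is the virtual diagram obtained from $\fD$ by virtualising the odd crossings. For non-zero $v\in A$ we put
\[
w_\lambda(\fD,v)=\sum_{\lambda[x]=v}\operatorname{sign}(x)\in\Z .
\]
\end{definition}

Diagrams of isotopic links in $\Sigma\times I$ are related by Reidemeister moves and isotopies of $\Sigma$. Such a sequence is realised by an ambient isotopy of $\Sigma\times I$. We use this isotopy to identify the spaces $V$ of the two links, and so to carry a parity from one to the other.

The next proposition is an instance of two well-known principles: the invariance of projection along a weak parity \cite{Manturov,NikonovWeak}, and the invariance of signed counts of crossings of a given index \cite{Fiedler,NikonovIndex}. We include the proof.

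\begin{proposition}\label{Prop:invariance}
The virtual link represented by $p_\lambda(\fD)$, and the integers $w_\lambda(\fD,v)$ for $v\neq0$, are unchanged by Reidemeister moves and isotopies on $\Sigma$.
\end{proposition}

\begin{proof}
Only Reidemeister moves need attention. A move in a disc $\Delta$ is realised by an isotopy supported in the ball $B=\Delta\times I$, so the crossings outside $\Delta$ keep their classes. The link meets $B$ in a tangle $T$ of at most three strands. Since $H_1(B,T)\to H_0(T)$ is injective, the class of an arc in $B$ with ends on $T$ depends only on the strands that contain its ends.

The crossing of an $RI$ move has class $0$. It is even, so it contributes to no $w_\lambda(\fD,v)$, and the projections differ by an $RI$ move.

The two crossings of an $RII$ move have the same class and opposite signs. Their contributions to $w_\lambda$ cancel, and the projections either coincide or differ by an $RII$ move.

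In an $RIII$ move, the crossing between each pair of strands keeps its class and its sign, so $w_\lambda$ is unchanged. The three classes sum to zero, so the number of even crossings among them is $3$, $1$ or $0$. The projections differ by an $RIII$ move in the first case, and by a detour move in the other two.
\end{proof}

\subsection{Parities arising from destabilisation}\label{Sec:destab}

Let $\gamma\subset\Sigma$ be a simple closed curve disjoint from $\fD$. Cut $\Sigma$ along $\gamma$ and cap the boundary with discs, obtaining a surface $\Sigma'$. If every component of $\Sigma'$ meets $\fD$, the resulting link $\fL'\subset\Sigma'\times I$ is the \emph{destabilisation} of $\fL$ along $\gamma$. In a \emph{sequence of destabilisations} we allow the link to be isotoped before each step. A link is \emph{irreducible} if no link isotopic to it can be destabilised.

\begin{theorem}[Kuperberg {\cite[Theorem 1]{Kuperberg}}]\label{Thm:kuperberg}
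Every virtual link $L$ has an irreducible representative in a thickened surface $\Sigma_L\times I$, and it is unique up to diffeomorphism.
\end{theorem}

A destabilisation along a non-separating curve lowers the genus by one and preserves the number of components. One along a separating curve preserves the genus and adds a component. The number of components is bounded by that of the link, so every sequence of destabilisations terminates, and a maximal one ends at $\Sigma_L$. A diagram of the irreducible representative is cellular, since a face other than a disc contains a destabilising curve. Hence $\Sigma_L$ has genus $g(L)$ and $s(L)$ components. For any diagram $D$ of $L$ it follows that
\begin{equation}\label{Eq:excess}
e(D)=\tfrac12\bigl(\chi(\Sigma_L)-\chi(\Sigma_D)\bigr),
\end{equation}
and that every maximal sequence of destabilisations starting from $\Sigma_D$ has length $e(D)$.

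\begin{lemma}\label{Lem:destab}
Let $\fL'$ be the destabilisation of $\fL$ along a curve $\gamma$ disjoint from $\fD$. There is a linear surjection
\[
\rho\colon V(\fL)\longrightarrow V(\fL')\oplus\Z_2
\]
such that $\rho[x]=([x],0)$ for every crossing $x$ of $\fD$.
\end{lemma}

\begin{proof}
Let $N$ be a closed regular neighbourhood of $\gamma$ disjoint from $\fD$, and let $S$ be the closure of $\Sigma\smallsetminus N$. Put $U=H_1(S\times I,\fL)$. The inclusions of $S$ in $\Sigma$ and in $\Sigma'$ induce maps $\alpha\colon U\to V(\fL)$ and $\beta\colon U\to V(\fL')$. By excision, the sequence of the triple $(\Sigma\times I,S\times I,\fL)$ reads
\[
H_2(N,\partial N)\longrightarrow U\xrightarrow{\ \alpha\ }V(\fL)\longrightarrow H_1(N,\partial N)\longrightarrow H_0(S\times I,\fL).
\]
The last group vanishes, because every component of $S$ meets $\fD$. Both $H_2(N,\partial N)$ and $H_1(N,\partial N)$ are $\Z_2$. Hence $\ker\alpha$ is spanned by the class of $\partial N$, and $\operatorname{im}\alpha$ has codimension one.

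Since $\Sigma'$ is obtained from $S$ by attaching discs along $\partial N$, the map $\beta$ is onto and vanishes on $\ker\alpha$. Choose $z\in V(\fL)\smallsetminus\operatorname{im}\alpha$ and set
\[
\rho\bigl(\alpha(u)+tz\bigr)=\bigl(\beta(u),t\bigr),\qquad u\in U,\ t\in\Z_2 .
\]
This is a well-defined linear surjection. Each segment $a_x$ lies in $S\times I$, so $\rho[x]=([x],0)$.
\end{proof}

\begin{definition}\label{Def:removable}
A parity $\lambda$ on $\fL$ is \emph{removable} if $p_\lambda(\fD)$ represents the same virtual link as $\fD$, and $w_\lambda(\fD,v)=0$ for every $v\neq0$.
\end{definition}

By Proposition~\ref{Prop:invariance}, removability is preserved when a parity is carried along a sequence of Reidemeister moves on $\Sigma$.

\begin{proposition}\label{Prop:removable}
If $\fL$ admits a sequence of $k$ destabilisations, then it has a surjective removable parity $\lambda\colon V(\fL)\to\Z_2^k$.
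\end{proposition}

\begin{proof}
We use induction on $k$, taking $\lambda=0$ when $k=0$. Let $k\geq1$. The conclusion is invariant under isotopy, so we may assume that $\fD$ is disjoint from the first destabilising curve. Let $\fL'$ be the destabilised link. Its diagram $\fD'$ has the same Gauss diagram as $\fD$. By induction there is a surjective removable parity $\lambda'\colon V(\fL')\to\Z_2^{k-1}$. With $\rho$ as in Lemma~\ref{Lem:destab}, put
\[
\lambda=(\lambda'\oplus\mathrm{id})\circ\rho\colon V(\fL)\longrightarrow\Z_2^{k-1}\oplus\Z_2 .
\]
This is onto, and $\lambda[x]=(\lambda'[x],0)$ for every crossing $x$. Therefore $p_\lambda(\fD)=p_{\lambda'}(\fD')$, which represents the same virtual link as $\fD$. For $v\neq0$ we have $w_\lambda(\fD,(v,0))=w_{\lambda'}(\fD',v)=0$. For every $v$ the sum defining $w_\lambda(\fD,(v,1))$ is empty. Thus $\lambda$ is removable.
\end{proof}

\section{Applications of the vector-valued parity}\label{Sec:apps}

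We prove the main inequalities in Section~\ref{Sec:proof}, establish sharpness in Section~\ref{Sec:geography}, and treat non-orientable surfaces in Section~\ref{Sec:twisted}.

\subsection{Proof of Theorem~\ref{Thm:main}}\label{Sec:proof}

The existence of an equivalent subdiagram of minimal genus is proved in \cite[Section 3.1]{BR}. The following result adds to it the count of crossings.

\begin{theorem}\label{Thm:sub}
Let $D$ be a diagram of a virtual link $L$. For some $m\geq e(D)$, one can virtualise $m$ positive and $m$ negative crossings of $D$ so as to obtain a diagram $D'$ of $L$ with $e(D')=0$.
\end{theorem}

\begin{proof}
We use induction on $c(D)$. If $e(D)=0$, take $D'=D$. Otherwise let $\fD$ be the cellular diagram that $D$ defines on $\Sigma_D$, and $\fL$ the corresponding link. This link admits a sequence of $k=e(D)$ destabilisations. Let $\lambda\colon V(\fL)\to\Z_2^k$ be the surjective removable parity given by Proposition~\ref{Prop:removable}.

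By Lemma~\ref{Lem:span} the vectors $\lambda[x]$ span $\Z_2^k$, so at least $k$ distinct non-zero vectors occur among them. For each such vector $v$ we have $w_\lambda(\fD,v)=0$. The crossings with $\lambda[x]=v$ therefore comprise equally many of each sign, and at least one of each. Summing over $v$, the odd crossings consist of $m_1$ positive and $m_1$ negative crossings, where $m_1\geq k\geq1$.

The subdiagram $p_\lambda(\fD)$ represents $L$ and has fewer crossings than $D$. By induction, virtualising a further $m_2\geq0$ crossings of each sign produces a diagram of $L$ of excess zero. Take $m=m_1+m_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
With $D'$ and $m$ as in Theorem~\ref{Thm:sub}, we have
\[
c(D)=c(D')+2m\geq c(L)+2e(D),\qquad c_\pm(D)=c_\pm(D')+m\geq c_\pm(L)+e(D).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:main}]
If $c_-(D)=c_-(L)$ or $c_+(D)=c_+(L)$, then $e(D)=0$ by Theorem~\ref{Thm:main}. If $L$ is classical, the subdiagram $D'$ of Theorem~\ref{Thm:sub} has genus zero, so it can be drawn in the plane without virtual crossings. By Theorem~\ref{Thm:kuperberg} it is then a classical diagram of $L$, and it has at most $c(D)-2g(D)$ crossings.
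\end{proof}

\subsection{Realising pairs of crossing number and genus}\label{Sec:geography}

The graph underlying a diagram with $c$ crossings has Euler characteristic $-c$. The number of faces of $D$ on its Carter surface is therefore
\begin{equation}\label{Eq:faces}
f(D)=c(D)+\chi(\Sigma_D)=c(D)-2g(D)+2s(D).
\end{equation}
By \eqref{Eq:excess}, the first inequality of Theorem~\ref{Thm:main} shows that a diagram with the fewest crossings also has the fewest faces. Clearly $f(D)\geq s(D)$, and equality accounts for the boundary case of Theorem~\ref{Thm:geography}.

\begin{lemma}\label{Lem:oneface}
If $f(D)=s(D)$, then $e(D)=0$.
\end{lemma}

\begin{proof}
Let $\fD$ and $\fL$ be the diagram and link that $D$ defines on $\Sigma_D$, and let $\lambda$ be the identity map of $V(\fL)$. By Lemma~\ref{Lem:span}, we have $w_\lambda(\fD,v)=\pm1$ for all $v$ in a basis of $V(\fL)$. By Proposition~\ref{Prop:invariance}, each of these basis vectors is the class of a crossing in any diagram obtained from $\fD$ by Reidemeister moves on $\Sigma_D$. On the other hand, Lemma~\ref{Lem:destab} shows that the crossing classes of a diagram disjoint from a destabilising curve do not span. So $\fL$ is irreducible.
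\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:geography}]
The two inequalities are necessary by Theorem~\ref{Thm:main}. Suppose that $c(L)=2g(L)-s(L)$, and that $D$ is a diagram of $L$ with $c(D)=c(L)+2(g(D)-g(L))$. Theorem~\ref{Thm:main} forces $s(D)=s(L)$, and \eqref{Eq:faces} then gives $f(D)=s(D)$. By Lemma~\ref{Lem:oneface} we have $g(D)=g(L)$. Thus the strictness condition is also necessary.

For sufficiency we use two operations on a cellular diagram, neither of which changes the virtual link.
\begin{enumerate}
\item[(a)] Add a kink by an $RI$ move. The diagram remains cellular on the same surface, and gains one crossing and one face.
\item[(b)] Suppose that some component of the surface contains two distinct faces. Join them by a tube, creating an annular region. Push a finger of the diagram from one boundary circle of this region across the annulus, and over the edge at the other side, by an $RII$ move. The finger cuts the annulus into a disc, and its tip forms a bigon. The new diagram is cellular, with two more crossings and genus larger by one. The number of faces in this component is unchanged, so the operation can be repeated.
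\end{enumerate}
Let $D_0$ be a diagram with $c(L)$ crossings, so that $e(D_0)=0$. Apply (a) to it $c-c(L)-2(g-g(L))$ times, and then apply (b) $g-g(L)$ times. This fails only if $g>g(L)$, no kink has been added, and $f(D_0)=s(D_0)$. By \eqref{Eq:faces} the last condition says that $c(L)=2g(L)-s(L)$, so this is exactly the excluded case.
\end{proof}

\subsection{Links over non-orientable surfaces}\label{Sec:twisted}

A \emph{twisted link} is a stable equivalence class of links in oriented $3$-manifolds that are $I$-bundles over closed, possibly non-orientable, surfaces \cite{Bourgoin}. Destabilisation is now permitted along one-sided curves as well as two-sided ones. Twisted links are described by virtual diagrams whose edges may carry bars. Each bar contributes a half-twist to the band surface, and $\Sigma_D$ is obtained by capping as before. Bourgoin proved that a twisted link $L$ has a unique irreducible representative \cite[Theorem 1]{Bourgoin}. We denote its surface by $\Sigma_L$, and define $e(D)\in\frac12\Z$ by \eqref{Eq:excess}.

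\begin{proposition}\label{Prop:twisted}
Theorems~\ref{Thm:main} and~\ref{Thm:sub} hold for twisted links, with minima taken over twisted link diagrams. In particular, a minimal crossing diagram of a twisted link defines its irreducible representative.
\end{proposition}

\begin{proof}
Replace $\Sigma\times I$ throughout by the oriented $I$-bundle over $\Sigma$. The sign of a crossing depends only on the orientations of the link and of the total space. The class $[x]$ requires no orientation of $a_x$, as the coefficients are $\Z_2$. Virtualisation is the operation of separating the two bands at a crossing of the band surface, which also requires no choice of orientation.

Lemma~\ref{Lem:span} holds with the same proof. So does Proposition~\ref{Prop:invariance}, since a Reidemeister move takes place in a disc, over which the bundle is trivial and the diagram can be drawn without bars. In Lemma~\ref{Lem:destab} the neighbourhood $N$ may be a M\"obius band. It is still true that $H_2(N,\partial N)\cong H_1(N,\partial N)\cong\Z_2$, and that the generator of the first group has boundary $\partial N$. Hence that lemma and Proposition~\ref{Prop:removable} hold.

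Each destabilisation raises the Euler characteristic by $1$ or $2$. By Bourgoin's theorem, a maximal sequence of destabilisations starting from $\Sigma_D$ therefore has some length $k\geq e(D)$, and $k=0$ exactly when $e(D)=0$. The proofs in Section~\ref{Sec:proof} apply with this $k$.
\end{proof}

\section{Projection in the presence of crossing changes}\label{Sec:changes}

A removable parity need not remain removable after a crossing change, so Theorem~\ref{Thm:sub} gives no direct information about unknotting. Boden and Rushworth interpret their projection as lifting to a double cover of the thickened surface \cite[Section 2.2]{BR}. We use instead a cover of a $3$-manifold built from an entire sequence of moves.

\subsection{A subdiagram theorem with crossing changes}

We need the following consequence of geometrisation.

\begin{theorem}[Boden--Nagel {\cite[Section 2.3]{BN}}]\label{Thm:BN}
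The universal cover of a compact connected oriented $3$-manifold with boundary $S^2$ embeds smoothly in the $3$-ball.
\end{theorem}

\begin{corollary}\label{Cor:embed}
Let $W$ be a compact connected oriented $3$-manifold with non-empty boundary. Its universal cover $\wt W$ has an orientation-preserving embedding in $S^3$.
\end{corollary}

\begin{proof}
The double of $W$ retracts onto $W$, so $\pi_1(W)$ injects into its fundamental group. Remove an open ball from the interior of the second copy of $W$, and call the result $M$. Then $\pi_1(W)\to\pi_1(M)$ is injective, so $\wt W$ is a component of the preimage of $W$ in the universal cover of $M$. Apply Theorem~\ref{Thm:BN} to $M$, and compose with a reflection if necessary.
\end{proof}

A virtual diagram of genus zero determines a classical link, namely the split union of the links drawn on the spheres of its Carter surface.

\begin{theorem}\label{Thm:robust}
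Suppose that a classical diagram of a classical link $L$ is transformed into a virtual diagram $D$ by generalised Reidemeister moves and $n$ crossing changes. Then $D$ has a subdiagram $D'$ of genus zero whose classical link is obtained from $L$ by isotopy in $S^3$ and at most $n$ crossing changes. Moreover:
\begin{enumerate}
\item[(i)] these crossing changes correspond to a subset of the original ones, and corresponding changes involve the same link components;
\item[(ii)] if $D$ is a knot diagram of genus zero, then $D'=D$.
\end{enumerate}
\end{theorem}

For $n=0$ this is the subdiagram theorem of \cite{BR} for classical links.

\begin{proof}
\emph{Step 1: realising the sequence in one $3$-manifold.}
Write the sequence as $D_0,D_1,\dots,D_r=D$, where $D_0$ is the classical diagram. Up to detour moves, each step $D_{i-1}\to D_i$ is a classical Reidemeister move or a crossing change, performed in a disc free of virtual crossings. Add a handle to $S^2$ at each virtual crossing outside this disc. This gives a closed connected surface $\Sigma_i$ on which $D_{i-1}$ and $D_i$ are both drawn, and on which they differ by the given move. Put $\Sigma_0=S^2$ and $\Sigma_{r+1}=\Sigma_D$.

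For $0\leq i\leq r$, the diagram $D_i$ is now drawn on both $\Sigma_i$ and $\Sigma_{i+1}$. Its band surface $F_i$ is embedded in each of them as a regular neighbourhood of the diagram, preserving orientation. Form $W$ from the slabs
\[
\Sigma_i\times[i,i+1],\qquad 0\leq i\leq r+1,
\]
by gluing the top of the $i$th slab to the bottom of the next along $F_i\times\{i+1\}$, and smoothing corners. Then $W$ is a compact connected oriented $3$-manifold. The surface $\Sigma_D\times\{r+2\}$ is a union of components of $\partial W$. Let $E=\Sigma_D\times[r+\frac32,r+2]$ be its collar, which we identify with $\Sigma_D\times I$.

Place $L$, with diagram $D_0$, in a ball $B$ in the interior of the first slab. Slide it vertically through $F_0\times[0,2]$ into the next slab, and perform the first move there. Then slide it through $F_1\times[1,3]$ and perform the second move. Continue until the link lies in the interior of $E$, with diagram $D$. Writing $C$ for the disjoint union of circles that parametrises $L$, we have constructed a homotopy $h_t\colon C\to W$. It is an isotopy except at $n$ instants, at each of which one crossing change occurs.

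\emph{Step 2: lifting.}
Let $\pi\colon\wt W\to W$ be the universal cover. Choose a lift $\wt B$ of $B$, and lift $h_t$ to a homotopy $\wt h_t$ with $\wt h_0(C)\subset\wt B$. Points of $C$ that are identified by $\wt h_t$ are also identified by $h_t$. Hence $\wt h_t$ is an isotopy except at some of the $n$ instants, at which the same two strands undergo a crossing change.

We have $\pi^{-1}(E)=\wt\Sigma\times I$ for a possibly disconnected covering $\wt\Sigma\to\Sigma_D$. The link $\wt h_1(C)$ has a diagram $\fD'$ on $\wt\Sigma$. Its crossings correspond to those crossings of $D$ at which the two strands lift to the same sheet, and they have the same signs and over-strands. So $\fD'$ has the Gauss diagram of a subdiagram $D'$ of $D$.

If $D$ is a knot diagram of genus zero, then $\Sigma_D=S^2$. In that case $\fD'$ lies in a single component of $\wt\Sigma$, which maps diffeomorphically to $\Sigma_D$. Hence $D'=D$, proving (ii).

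\emph{Step 3: enclosing the final link in balls.}
Let $P\subset\wt\Sigma$ be a regular neighbourhood of $\fD'$; it is the band surface of $D'$. Let $Y$ be the closure of $\wt W\smallsetminus(\wt\Sigma\times I)$. Being the complement of a collar, $Y$ is a simply connected $3$-manifold, and $\wt\Sigma\times\{0\}\subset\partial Y$. Two loops in the boundary of a $3$-manifold that are null-homologous in the manifold have even intersection number. Hence $P$ is planar, and $D'$ has genus zero.

By Dehn's lemma and an innermost disc argument, the curves of $\partial P\times\{0\}$ bound disjoint properly embedded discs in $Y$. For each component $P_j$ of $P$, select all but one of its boundary curves. Thicken the corresponding discs to disjoint $2$-handles, attached to $P_j\times I$ along thin collars of these curves in $P_j\times\{0\}$. Let $B_j$ be the union of $P_j\times I$ and its handles.

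Let $\Delta_j$ be the disc obtained from $P_j$ by capping the selected curves. Sliding the attaching annuli onto $\partial P_j\times I$ gives a diffeomorphism $B_j\cong\Delta_j\times I$ that is the identity near the link. Thus the $B_j$ are disjoint balls in $\wt W$ whose union contains $\wt h_1(C)$. The part of the link in $B_j$ is the classical link with diagram $\fD'\cap P_j\subset\Delta_j$.

\emph{Step 4: passing to $S^3$.}
Let $\varphi\colon\wt W\to S^3$ be an embedding as in Corollary~\ref{Cor:embed}. Any two orientation-preserving embeddings of a finite disjoint union of balls in $S^3$ are isotopic. Applying this to $\wt B$ shows that $\varphi\wt h_0(C)$ is $L$. Applying it to the $B_j$ shows that $\varphi\wt h_1(C)$ is the classical link determined by $D'$. By Step 2, the homotopy $\varphi\wt h_t$ joins these links with at most $n$ crossing changes, and satisfies (i).
\end{proof}

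\subsection{Proof of Theorem~\ref{Thm:gordian}}

Each invariant in Theorem~\ref{Thm:gordian} is the least number of crossing changes needed to reach a certain kind of link. One may either allow Reidemeister moves between the changes, or require that they all be made in one diagram. These conventions are well known to agree for classical links. In the virtual category the first gives a value no larger than the second, and both values are at most the classical one. It is therefore enough to show that the classical value is at most the first.

A virtual link is \emph{split} if it has a diagram whose components fall into two non-empty families with no classical crossing between them. It is \emph{totally split} if it has a diagram with no classical crossing between distinct components. The splitting number may be defined with either target, and with or without the restriction that only crossings between distinct components be changed. The proof covers all of these versions.

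\begin{proof}[Proof of Theorem~\ref{Thm:gordian}]
Suppose that $n$ crossing changes suffice in the virtual category, and apply Theorem~\ref{Thm:robust}.

For the unknotting and unlinking numbers, take the final diagram $D$ to have no crossings. Then $D'=D$ represents the unlink. For the Gordian distance, take $D$ to be a classical diagram of the second knot. Then $D'=D$ by (ii). For the splitting number, take $D$ to be a diagram that exhibits the splitting. Its subdiagram $D'$ exhibits the same splitting, so the classical link of $D'$ is split, or totally split, as required. By (i), no self-crossing changes have been introduced.

In each case the target is reached in $S^3$ with at most $n$ crossing changes.
\end{proof}

The argument has two limitations. It needs the initial link to lie in a ball, and when the final link has several components they may be lifted to different sheets. We therefore leave the following open; the first part is the remaining case of the question in \cite{BR}.

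\begin{question}
Is the unknotting number of a virtual knot of positive supporting genus attained on a minimal genus diagram? Is the Gordian distance between two arbitrary classical links unchanged in the virtual category?
\end{question}

\begin{thebibliography}{99}

\bibitem{Adams}
C.~Adams, O.~Eisenberg, J.~Greenberg, K.~Kapoor, Z.~Liang, K.~O'Connor, N.~Pacheco-Tallaj and Y.~Wang, \emph{TG-hyperbolicity of virtual links}, arXiv:1904.06385.

\bibitem{BN}
H.~U. Boden and M.~Nagel, \emph{Concordance group of virtual knots}, Proc. Amer. Math. Soc. \textbf{145} (2017), 5451--5461; arXiv:1606.06404.

\bibitem{BR}
H.~U. Boden and W.~Rushworth, \emph{Minimal crossing number implies minimal supporting genus}, Bull. Lond. Math. Soc. \textbf{53} (2021), 1174--1184; arXiv:2012.09000.

\bibitem{Bourgoin}
M.~O. Bourgoin, \emph{Twisted link theory}, Algebr. Geom. Topol. \textbf{8} (2008), 1249--1279; arXiv:math/0608233.

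\bibitem{CKS}
J.~S. Carter, S.~Kamada and M.~Saito, \emph{Stable equivalence of knots on surfaces and virtual knot cobordisms}, J. Knot Theory Ramifications \textbf{11} (2002), 311--322.

\bibitem{Fiedler}
T.~Fiedler, \emph{A small state sum for knots}, Topology \textbf{32} (1993), 281--294.

\bibitem{GPV}
M.~Goussarov, M.~Polyak and O.~Viro, \emph{Finite-type invariants of classical and virtual knots}, Topology \textbf{39} (2000), 1045--1068.

\bibitem{IMN}
D.~P. Ilyutko, V.~O. Manturov and I.~M. Nikonov, \emph{Virtual knot invariants arising from parities}, Banach Center Publ. \textbf{100} (2014), 99--130.

\bibitem{IY}
M.~Ishikawa and H.~Yanagi, \emph{Virtual unknotting numbers of certain virtual torus knots}, arXiv:1701.03999.

\bibitem{KK}
N.~Kamada and S.~Kamada, \emph{Abstract link diagrams and virtual knots}, J. Knot Theory Ramifications \textbf{9} (2000), 93--106.

\bibitem{Kauffman}
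L.~H. Kauffman, \emph{Virtual knot theory}, European J. Combin. \textbf{20} (1999), 663--690.

\bibitem{Kuperberg}
G.~Kuperberg, \emph{What is a virtual link?}, Algebr. Geom. Topol. \textbf{3} (2003), 587--591.

\bibitem{Manturov}
V.~O. Manturov, \emph{Parity and projection from virtual knots to classical knots}, J. Knot Theory Ramifications \textbf{22} (2013), 1350044.

\bibitem{NikonovWeak}
I.~M. Nikonov, \emph{Functorial maps and weak parities}, arXiv:1211.0403.

\bibitem{NikonovIndex}
I.~M. Nikonov, \emph{Crossing indices, traits and the principle of indistinguishability}, arXiv:2110.14218.

\end{thebibliography}

\end{document}
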